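\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\PL}{\mathcal P_{\log}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\title[Sharp estimates for universally starlike and Pick functions]
{Sharp boundary estimates for universally starlike and Pick functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PL$ consist of the non-constant Pick functions $\varphi$ for which
$\varphi'/\varphi$ is again a Pick function. Bakan, Ruscheweyh and Salinas proved
that, elementary exceptions aside, such a function lies in a Hardy space of the upper
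half-plane with exponent $p>1$. We strengthen this to a sharp pointwise estimate.
If $\varphi^{\#}$ is the symmetric decreasing rearrangement of $|\varphi|$ on $\R$
and $M(y)=\sup_x|\varphi(x+iy)|$, then
$M\le\varphi^{\#}\le(1+\sqrt2)M$. More generally, we find the best upper and lower
bounds for $\varphi^{\#}(s)/M(y)$ for all $s,y>0$. This determines every Hardy and
Lorentz space containing $\varphi$, endpoints included, and gives the best weak-type
constants. A corresponding sharp theorem holds for all starlike functions in the disk.

We also find all domains that every universally starlike function maps one-to-one onto
starlike domains, and we replace log-concavity in a criterion for universal
starlikeness by the weakest possible power convexity condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Universally starlike functions}
Put $\Lambda:=\C\setminus[1,+\infty)$. A function $\Psi$ holomorphic in $\Lambda$,
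with $\Psi(0)=0$ and $\Psi'(0)=1$, is \emph{universally starlike} if it maps each disk
or half-plane $\Omega$ with $0\in\Omega\subset\Lambda$ one-to-one onto a starlike
domain. Starlikeness always refers to the origin. Ruscheweyh, Salinas and Sugawa
\cite[Cor.~1.1]{RSS} showed that these are exactly the functions
\begin{equation}\label{us}
\Psi(z)=z\exp\left(\int_{[0,1]}\log\frac1{1-tz}\,d\mu(t)\right),\qquad z\in\Lambda,
\end{equation}
where $\mu$ is a probability measure.

\subsection{Pick functions}
Let $\HH$ be the upper half-plane. A \emph{Pick function} is a holomorphic function in
$\HH$ with non-negative imaginary part, extended to $-\HH$ by reflection. We write
$\PL$ for the set of non-constant Pick functions $\varphi$ such that
$\varphi'/\varphi$ is a Pick function. We shall use three results of Bakan, Ruscheweyh
and Salinas \cite{BRS}, numbered as in the arXiv version.

\smallskip
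(A) \cite[Th.~2.6(1)]{BRS} Each $\varphi\in\PL$ has the form
\begin{equation}\label{rep}
\varphi(z)=c\,\exp\left(\int_\R\log\frac{\sqrt{1+t^2}}{t-z}\,d\nu(t)\right),
\qquad z\in\HH,
\end{equation}
with a constant $c\ne0$ and a unique positive measure $\nu$, $0<\nu(\R)\le1$.
Every such $\nu$, together with any $c>0$, defines a function in $\PL$.

(B) \cite[Cor.~2.3]{BRS} For non-constant $\varphi$, the function $z\varphi(z)$ is
universally starlike if and only if $\varphi\in\PL$, $\varphi$ is holomorphic in
$\Lambda$ and $\varphi(0)=1$.

(C) \cite[Th.~2.7]{BRS} Let $v\ge0$ be a non-zero element of $L_p(\R)$,
$1<p<\infty$, and put
\begin{equation}\label{cauchy}
\varphi_v(z):=\frac1\pi\int_\R\frac{v(t)\,dt}{t-z},\qquad
\widetilde v(x):=\frac1\pi\,P\!\int_\R\frac{v(t)\,dt}{t-x},
\end{equation}
where $P$ denotes the principal value. Then $\varphi_v\in\PL$ if and only if
\begin{equation}\label{det}
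\widetilde v(x_1)v(x_2)-\widetilde v(x_2)v(x_1)\ge0
\quad\text{for almost all }x_1<x_2 .
\end{equation}

Functions of the form \eqref{rep} also occur in the study of theta functions
\cite{BH}, of monotone selfdecomposability \cite{FHS} and of the Markov--Krein
transform \cite{Me}.

\subsection{Boundary values and Hardy classes}
For $\varphi$ as in \eqref{rep} let
\[
\vartheta:=\nu(\R),\qquad J:=\max_{a\in\R}\nu(\{a\}).
\]
Denote by $\mathcal H_p(\HH)$ the space of holomorphic functions with
$\sup_{y>0}\int_\R|\varphi(x+iy)|^pdx<\infty$. The central estimate of \cite{BRS}
(Theorems 2.4 and 2.6(2)) says that
\begin{equation}\label{old}
\varphi\in\mathcal H_p(\HH)\quad\text{whenever}\quad 1/\vartheta<p<1/J .
\end{equation}
Our aim is to determine the size of the boundary values themselves.
Theorem~\ref{main} bounds their rearrangement at every point, from both sides and with
the best constants, by the maximum modulus of $\varphi$ on an arbitrary horizontal
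line. No function in $\PL$ is excluded. The inclusion \eqref{old}, its converse and
the behaviour at both endpoints follow.

The closest earlier results concern the unit disk $\D$. By theorems of Prawitz
\cite{Pr} and of Hardy and Littlewood, a univalent $f$ lies in $H_p(\D)$ exactly when
$M(r,f):=\max_{|z|=r}|f(z)|$ lies in $L_p(0,1)$. For starlike $f$ the growth and the
Hardy exponent are governed by the largest jump of the boundary argument; see
Pommerenke \cite{Po}, Eenigenburg and Keogh \cite{EK}, Hansen \cite{Han}, and Holland
and Thomas \cite{HT}. Kim and Sugawa \cite{KS} showed that the growth estimate with the
critical exponent can fail. Karafyllia \cite{Ka} gave a starlike example in which the
harmonic measure of the level set $\{|f|=M(r,f)\}$ is not $O(1-r)$.

Thus the range of exponents in \eqref{old} has a classical counterpart, and upper
estimates with non-optimal constants are within reach of Prawitz's method. The sharp
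pointwise inequalities below appear to be new in the disk as well as in the half-plane.

\section{Main Results}

\subsection{Notation}
Lebesgue measure is denoted by $m$. For $\varphi\in\PL$ the limit
$|\varphi(x)|:=\lim_{y\downarrow0}|\varphi(x+iy)|\in(0,+\infty]$ exists at every
$x\in\R$ (see subsection~\ref{pot}). For $s,y>0$ we put
\[
\varphi^{\#}(s):=\sup\big\{\lambda>0 \mid
m(\{x\in\R: |\varphi(x)|\ge\lambda\})\ge2s\big\},\qquad
M(y):=\sup_{x\in\R}|\varphi(x+iy)| .
\]
Then $\varphi^{\#}(|x|)$ is the symmetric decreasing rearrangement of $|\varphi(x)|$.
For $0<p<\infty$ and $0<q\le\infty$, the function $\varphi$ belongs to the Lorentz
space $L_{p,q}$ if $s^{1/p}\varphi^{\#}(s)\in L_q((0,\infty),ds/s)$. In particular
$L_{p,p}=L_p(\R)$, and
\[
\|\varphi\|_{p,\infty}^p:=\sup_{\lambda>0}\lambda^p\,
m(\{x:|\varphi(x)|\ge\lambda\})=\sup_{s>0}2s\,\varphi^{\#}(s)^p .
\]
We call $E\subset\R$ \emph{elementary} if $E=\bigcup_{j=1}^N[a_j,b_j]$ with
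$a_1<b_1<a_2<\dots<b_N$. The Green function of $\overline\C\setminus E$ with pole at
infinity, extended by zero to $E$, is denoted by $g_E$.

\subsection{Green functions}
The upper estimate rests on an extremal property of intervals.

\begin{theorem}\label{green}
If $E$ is elementary and $m(E)=2s$, then
\begin{equation}\label{greenineq}
\min_{x\in\R}g_E(x+iy)\le\arsinh\frac ys,\qquad y>0 .
\end{equation}
Equality holds for all $y$ when $E$ is an interval.
\end{theorem}

In the limit $y\to\infty$, \eqref{greenineq} becomes P\'olya's inequality
$m(E)\le4\operatorname{cap}E$ (see \cite[\S5.3]{Ra}).

\subsection{\texorpdfstring{The class $\PL$}{The class Plog}}
We now state the main theorem.

\begin{theorem}\label{main}
Let $\varphi\in\PL$ and $\vartheta=\nu(\R)$. For all $s,y>0$,
\begin{equation}\label{two}
\Big(\min\Big\{1,\frac ys\Big\}\Big)^{\vartheta}\ \le\
\frac{\varphi^{\#}(s)}{M(y)}\ \le\
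\left(\frac{y+\sqrt{s^2+y^2}}{s}\right)^{\vartheta}.
\end{equation}
In particular,
\begin{equation}\label{diag}
M(s)\le\varphi^{\#}(s)\le(1+\sqrt2)^{\vartheta}M(s),\qquad s>0 .
\end{equation}
For every $s$, $y$ and $\vartheta\in(0,1]$, both bounds in \eqref{two} are best
possible, even among those $\varphi$ for which $z\varphi(z)$ is universally starlike.
The upper bound is always attained, and the lower one is attained when $y\le s$.
\end{theorem}

By \eqref{diag}, $|\varphi(x)|$ and $M(|x|)$ have the same norm, up to a factor of at
most $1+\sqrt2$, in every rearrangement invariant space on $\R$. No such estimate
holds for all Pick functions. Indeed, for $\sum_{k=1}^N(kD-z)^{-1}$ Boole's identity
gives $\varphi^{\#}(s)=N/s$, whereas $M(s)\to1/s$ as $D\to\infty$.

\begin{corollary}\label{weak}
Let $\varphi\in\PL$, $\alpha:=p\vartheta\ge1$ and $N_p:=\sup_{y>0}2yM(y)^p$. Then
\[
N_p\ \le\ \|\varphi\|_{p,\infty}^p\ \le\
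\frac{(\alpha+1)^{(\alpha+1)/2}}{(\alpha-1)^{(\alpha-1)/2}}\;N_p\qquad(0^0:=1).
\]
Both constants are attained for every such $p$ and $\vartheta$.
\end{corollary}

We make no claim about the best upper constant for the strong $L_p$ norm. Membership
in all the spaces $L_{p,q}$, however, is settled completely.

\begin{theorem}\label{range}
Let $\varphi\in\PL$ and $0<p<\infty$.

{\bf 1.} For each $0<q<\infty$,
\[
\varphi\in\mathcal H_p(\HH)\iff\varphi\in L_{p,q}\iff pJ<1<p\vartheta .
\]

{\bf 2.} $\varphi\in L_{p,\infty}$ if and only if $pJ\le1\le p\vartheta$ and the
following two conditions hold. If $p\vartheta=1$, then
\begin{equation}\label{inf}
\int_\R\log(1+t^2)\,d\nu(t)<\infty .
\end{equation}
If $pJ=1$, then
\begin{equation}\label{loc}
\int_{0<|t-a|<1}\log\frac1{|t-a|}\,d\nu(t)<\infty
\quad\text{for every $a$ with }\nu(\{a\})=J .
\end{equation}
\end{theorem}

\subsection{Starlike functions in the disk}
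For a starlike univalent function $f$ in $\D$ with $f(0)=0$, and for $0<s<\pi$, let
$f^{\#}(s)$ be the supremum of all $\lambda$ such that the radial limit of $|f|$ is at
least $\lambda$ on a subset of $\partial\D$ of length $2s$.

\begin{theorem}\label{disk}
Let $f$ be starlike in $\D$, $0<r<1$, $0<s<\pi$, and
$\rho:=\dfrac{1-r}{2\sqrt r\,\sin(s/2)}$. Then
\begin{equation}\label{diskup}
f^{\#}(s)\le\big(\rho+\sqrt{1+\rho^2}\big)^2M(r,f).
\end{equation}
For each $s$, equality holds for all $r$ when $f$ is a suitable map onto a disk with
one radial slit. If $\rho=1$, then
\[
M(r,f)\le f^{\#}(s)\le(3+2\sqrt2)\,M(r,f),
\]
and the Koebe function gives equality on the left.
\end{theorem}

\subsection{Universally starlike functions}
The last two theorems strengthen the geometric conclusions of \cite{BRS}. The first
replaces disks and half-planes by the largest possible family of domains.

\begin{theorem}\label{domains}
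Let $\Omega$ be a domain with $0\in\Omega\subset\Lambda$, and let $L(z):=z/(1-z)$.
Every universally starlike function maps $\Omega$ one-to-one onto a starlike domain if
and only if $\Omega$ and $L(\Omega)$ are both starlike.
\end{theorem}

In \cite[Cor.~2.4]{BRS} universal starlikeness is deduced from log-concavity of the
density $v$; a related criterion is \cite[Lem.~5.1]{BRS2}. If $v$ is log-concave, then
$v^{-k}$ is convex for every $k>0$, and this condition becomes weaker as $k$ grows.
The exact threshold is $k=1$.

\begin{theorem}\label{convex}
Let $v$ be positive on an open interval $I$ and zero outside it, with
$\int_\R v(t)(1+|t|)^{-1}dt<\infty$. If $1/v$ is convex on $I$, then
$\varphi_v\in\PL$. If moreover $I\subset(1,+\infty)$, then
$z\varphi_v(z)/\varphi_v(0)$ is universally starlike. For every $k>1$, both assertions
become false when $1/v$ is replaced by $v^{-k}$.
\end{theorem}

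For example, the theorem covers $v(t)=1/(t\log t)$ on $(a,+\infty)$ with $a>1$.

\section{Preliminary Results}

\subsection{The modulus as a potential}\label{pot}
For $\varphi$ as in \eqref{rep} define
\begin{equation}\label{u}
u(z):=\frac1\vartheta\int_\R\log\frac{|t-z|}{\sqrt{1+t^2}}\,d\nu(t),\qquad z\in\C .
\end{equation}
The integrand is at most $\frac12\log(1+|z|^2)$, and it is bounded in $t$ when
$z\notin\R$. Hence $u$ is subharmonic in $\C$ and
\begin{equation}\label{ugrowth}
u(z)\le\tfrac12\log(1+|z|^2).
\end{equation}
By monotone convergence, $u(x+iy)$ decreases to $u(x)$ as $y\downarrow0$. Therefore
$|\varphi|=|c|e^{-\vartheta u}$ on $\HH\cup\R$, the function $|\varphi(x)|$ is lower
semicontinuous, and
\begin{equation}\label{hardy}
\sup_{y>0}\int_\R|\varphi(x+iy)|^p\,dx=\int_\R|\varphi(x)|^p\,dx,\qquad p>0 .
\end{equation}

\subsection{Growth of the maximum modulus}

\begin{lemma}\label{growth}
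Let $\varphi\in\PL$ and $\varepsilon>0$. Then $M$ is finite and non-increasing, and
the following statements hold.

{\rm(1)} The function $y^\vartheta M(y)$ is non-decreasing, and it is bounded if and
only if \eqref{inf} holds. Moreover, $M(y)=O(y^{-\vartheta+\varepsilon})$ as
$y\to\infty$.

{\rm(2)} As $y\downarrow0$ we have $\liminf y^JM(y)>0$ and
$M(y)=O(y^{-J-\varepsilon})$. If $J>0$, then $M(y)=O(y^{-J})$ if and only if
\eqref{loc} holds.
\end{lemma}

\begin{proof}
Write $z=x+iy\in\HH$. For fixed $x$, $|\varphi(z)|$ decreases in $y$, while
\[
y^\vartheta|\varphi(z)|=|c|\exp\int_\R\log\frac{y\sqrt{1+t^2}}{|t-z|}\,d\nu(t)
\]
increases to $|c|\exp\big(\frac12\int\log(1+t^2)\,d\nu\big)$ as $y\to\infty$. This
proves the monotonicity statements and the criterion in (1).

We may assume that $\varepsilon<\vartheta/2$, and also that $\varepsilon<J$ if $J>0$.
Choose $A\ge1$ with $\delta:=\nu(\R\setminus[-A,A])\le\varepsilon$, and let
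$|z|\ge2A$. The quotient $|t+i|/|t-z|$ is at most $4A/|z|$ for $|t|\le A$, and at most
$1+|z+i|/y\le3|z|/y$ for all $t$. Thus
\begin{equation}\label{far}
|\varphi(z)|\le C|z|^{2\delta-\vartheta}y^{-\delta}
\le C\min\{y^{\delta-\vartheta},\,y^{-\delta}\},\qquad|z|\ge2A .
\end{equation}
So $M$ is finite, and (1) is proved.

Let $a\in\R$ and $0<r<1/3$. For $z\in\HH$ with $|z-a|<r$, the modulus $|\varphi(z)|$
lies between two positive multiples of
\begin{equation}\label{near}
\exp\int_{|t-a|<2r}\log\frac1{|t-z|}\,d\nu(t),
\end{equation}
and here the integrand lies between $0$ and $\log(1/y)$. Taking $\nu(\{a\})=J$ and
$z=a+iy$, we get $\liminf y^JM(y)>0$. By monotone convergence we also get
$y^JM(y)\to\infty$ if the integral in \eqref{loc} diverges.

For each $a$ and small $r$, the expression \eqref{near} is at most
$y^{-J-\varepsilon}$. Finitely many of these half-disks cover a neighbourhood of
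$[-2A,2A]$ in $\HH$. Together with \eqref{far} this gives
$M(y)=O(y^{-J-\varepsilon})$.

Finally let $J>0$ and assume \eqref{loc}. By the same covering argument it suffices to
show, for each $a$, that \eqref{near} is $O(y^{-J})$ when $r$ is small. This is clear
if $\nu(\{a\})<J$. If $\nu(\{a\})=J$, choose $r$ so that the restriction $\nu_1$ of
$\nu$ to $0<|t-a|<2r$ has mass at most $J$. Since $|t-z|\ge y$ and $|z-a|\ge y$, we
have $|t-a|\le2|t-z|\,|z-a|/y$. Hence \eqref{near} does not exceed
\[
|z-a|^{-J}\Big(\frac{2|z-a|}y\Big)^{J}\exp\int\log\frac1{|t-a|}\,d\nu_1(t)
=Cy^{-J}.\qedhere
\]
\end{proof}

\subsection{A slit lemma}
The next lemma combines two known ideas. One is the comparison of harmonic measures
familiar from weak-type inequalities for conjugate functions (cf.\ Davis \cite{Da}).
The other is a symmetrization estimate (cf.\ Haliste \cite{Hal}), which we derive
directly from the L\"owner equation. We write $E^\circ$ for the interior of $E$ in
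$\R$.

\begin{lemma}\label{slit}
Let $E$ be elementary with $m(E)=2s$. Let $\gamma$ be a Jordan arc from
$x_0\in E^\circ$ to $z_0$ such that $\gamma\setminus\{x_0\}\subset\HH$. Suppose that
$H:\HH\to\HH$ is holomorphic, extends continuously to $E^\circ$, satisfies
$H(z)=z+O(1)$ as $z\to\infty$, and maps $E^\circ\cup\gamma$ into the segment
$(0,i\eta]$. Then
\[
\eta^2\ge s^2+(\IM z_0)^2 .
\]
\end{lemma}

\begin{proof}
By the chordal L\"owner theorem for a slit \cite[\S4.1]{La}, $\gamma$ can be
parametrized by $[0,T]$, with $\gamma(0)=x_0$, so that the conformal maps
$\Phi_t:\HH\setminus\gamma((0,t])\to\HH$ normalized by $\Phi_t(z)=z+O(1/z)$ satisfy
\[
\partial_t\Phi_t(z)=\frac2{\Phi_t(z)-\xi_t},\qquad\Phi_0(z)=z .
\]
Here $\xi_t=\Phi_t(\gamma(t))$ is real and continuous. By reflection the equation also
holds for real $z\ne x_0$. The map $\Phi_t$ is increasing on $\R\setminus\{x_0\}$, and
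$\Phi_t(x)-\xi_t$ has the sign of $x-x_0$.

For $z\in\HH\setminus\gamma$ the equation gives $\partial_t(\IM\Phi_t(z))^2\ge-4$.
Integrating and letting $z\to z_0$, we obtain
\begin{equation}\label{height}
(\IM z_0)^2\le4T .
\end{equation}
Put $A_t:=\bigcup_j[\Phi_t(a_j),\Phi_t(b_j)]$ and $\ell(t):=m(A_t)$. Since $\xi_t$ is
an interior point of $A_t$,
\begin{align*}
\ell'(t)&=\sum_{j=1}^N\Big(\frac2{\Phi_t(b_j)-\xi_t}-\frac2{\Phi_t(a_j)-\xi_t}\Big)\\
&=\int_{\R\setminus A_t}\frac{2\,dx}{(x-\xi_t)^2}
\ \ge\int_{|x|>\ell(t)/2}\frac{2\,dx}{x^2}=\frac8{\ell(t)} .
\end{align*}
With $\ell(0)=2s$ and \eqref{height} this yields
\begin{equation}\label{ell}
\ell(T)^2\ge4s^2+16T\ge4\big(s^2+(\IM z_0)^2\big).
\end{equation}

It remains to show that $\ell(T)\le2\eta$. Let $\omega(z,A)$ be the harmonic measure of
$A\subset\R$ in $\HH$. Define
\[
W(\zeta):=\omega\big(\sqrt{\zeta^2+\eta^2},\,[-\eta,\eta]\big),\qquad
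\zeta\in\HH\setminus(0,i\eta],
\]
with the root taken in $\HH$, and put $W:=1$ on $(0,i\eta]$. Then $W$ is continuous in
$\HH$, harmonic off the segment and maximal on it. So $W$ is superharmonic, and hence
so is the non-negative function $V:=W\circ H\circ\Phi_T^{-1}$.

By Carath\'eodory's theorem $\Phi_T^{-1}$ extends continuously to $\R$, and it maps the
interior of $A_T$ into $E^\circ\cup\gamma$. Thus $V$ tends to $1$ at each interior
point of $A_T$. The extended minimum principle gives $V\ge\omega(\cdot,A_T)$. As
$Y\to+\infty$ we have $H(\Phi_T^{-1}(iY))=iY+O(1)$, and therefore
\[
\ell(T)=\lim_{Y\to\infty}\pi Y\omega(iY,A_T)\le\lim_{Y\to\infty}\pi YV(iY)=2\eta .
\]
Now \eqref{ell} completes the proof.
\end{proof}

\section{Proofs of the main assertions}

\subsection{Proof of Theorem~\ref{green}}\label{pgreen}
Write $g=g_E$. This function is continuous in $\C$ and differs by a constant from
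$\int\log|z-t|\,d\mu_E(t)$, where $\mu_E$ is the equilibrium measure of $E$. We use the
classical formula (see \cite[\S14]{Wi})
\[
\frac1{H(z)}:=g_x-ig_y=\int\frac{d\mu_E(t)}{z-t}
=\frac{\prod_{j=1}^{N-1}(z-c_j)}{\sqrt{\prod_{j=1}^N(z-a_j)(z-b_j)}},
\qquad c_j\in(b_j,a_{j+1}).
\]
It shows that $H$ maps $\HH$ into $\HH$, that $H(z)=z+O(1)$, and that $R:=H^2$ is
rational. The zeros of $R$ are the endpoints $a_j,b_j$, they are simple, and
$\{x\in\R:R(x)\le0\}=E$. Consequently $H$ extends continuously to $E$, where $H=i|H|$.
Choose $x_*\in E^\circ$ with
\[
|H(x_*)|=\kappa:=\max_E|H|>0 ,
\]
and put $G(y):=\min_xg(x+iy)$. The minimum exists because $g\to\infty$ at infinity.

\subsubsection{The slope of $G$}\label{slope}
In $\HH$ the function $e^{-g}$ is the modulus of a bounded holomorphic function. By the
three lines theorem, $G$ is concave on $(0,\infty)$. Since
\[
0\le G(y)\le g(x_*+iy)=y/\kappa+o(y),\qquad y\downarrow0,
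\]
we have $G(0+)=0$, and concavity gives $G'\le1/\kappa$ wherever $G'$ exists.

Fix $y>0$ at which $G'$ exists, and let $z_0$ minimize $g$ on the line $\IM z=y$. Then
$g_x(z_0)=0$, so $H(z_0)=i\eta$ with $\eta>0$, and $g_y(z_0)=1/\eta$. The smooth
function $\tau\mapsto g(\RE z_0+i\tau)$ majorizes $G$ and agrees with it at $\tau=y$.
Hence
\begin{equation}\label{eta}
G'(y)=1/\eta,\qquad\eta\ge\kappa .
\end{equation}
In particular, $H(E^\circ)\subset(0,i\eta]$.

\subsubsection{Construction of the slit}\label{lift}
A non-constant rational function is a branched covering of the sphere. So the segment
from $-\eta^2$ to $0$ has a lift under $R$ that starts at $z_0$. This lift is a Jordan
arc in $\C$, and it ends at a zero of $R$, hence on $\R$. Let $x_0$ be its first real
point, and let $\gamma$ be its part between $z_0$ and $x_0$.

Since $R(x_0)\le0$, we have $x_0\in E$. Near an endpoint of $E$ the function $R$ is
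one-to-one, so that it takes non-positive values there only on $E$. Hence $x_0$ is not
an endpoint. Finally, $-\eta^2\le H^2<0$ on $\gamma$, so $H(\gamma)\subset(0,i\eta]$.

\subsubsection{Conclusion}
Lemma~\ref{slit} and \eqref{eta} give
\[
G'(y)\le\frac1{\sqrt{s^2+y^2}}
\]
outside a countable set. Since $G$ is concave and $G(0+)=0$, integration proves
\eqref{greenineq}.

If $E$ is an interval, then $\{g=\tau\}$ is an ellipse with vertical semi-axis
$s\sinh\tau$. So equality holds. \qed

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{The upper bound}\label{upper}
Let $0<\lambda<\varphi^{\#}(s)$ and $0<s'<s$. The set $\{x:|\varphi(x)|>\lambda\}$ is
open and has measure at least $2s$. It therefore contains an elementary set $E$ with
$m(E)=2s'$.

We apply the Bernstein--Walsh argument. The function
$w:=u+\vartheta^{-1}\log(\lambda/|c|)$ is subharmonic in $\C$ and equals
$\vartheta^{-1}\log(\lambda/|\varphi|)$ on $\HH\cup\R$. In particular $w\le0$ on $E$.
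By \eqref{ugrowth}, $w-g_E$ is bounded above. It is subharmonic in $\C\setminus E$, and
its upper limits on $E$ are non-positive. The extended maximum principle gives
$w\le g_E$. By Theorem~\ref{green},
\[
\frac1\vartheta\log\frac\lambda{M(y)}=\inf_{x\in\R}w(x+iy)\le\arsinh\frac y{s'} .
\]
Letting $s'\uparrow s$ and $\lambda\uparrow\varphi^{\#}(s)$ proves the upper bound in
\eqref{two}.

\subsubsection{The lower bound}\label{lower}
Let $z=x+is$, and let $a,b>0$ with $a+b\le2s$. For every real $\tau$,
\[
\frac b{a+b}(\tau+a)^2+\frac a{a+b}(\tau-b)^2=\tau^2+ab\le\tau^2+s^2 .
\]
Put $\tau=t-x$, use the concavity of the logarithm and integrate with respect to $\nu$.
This gives
\[
\frac b{a+b}\,u(x-a)+\frac a{a+b}\,u(x+b)\le u(z).
\]
So $|\varphi(x-a)|$ and $|\varphi(x+b)|$ cannot both be smaller than $|\varphi(z)|$.

Let $a_0$ be the infimum of all $a>0$ with $|\varphi(x-a)|<|\varphi(z)|$, and define
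$b_0$ likewise to the right of $x$, with $\inf\emptyset=\infty$. Then $a_0+b_0\ge2s$,
and $|\varphi|\ge|\varphi(z)|$ on $(x-a_0,x+b_0)$. Hence
$\varphi^{\#}(s)\ge|\varphi(x+is)|$ for every $x$, that is,
$\varphi^{\#}(s)\ge M(s)$. By the monotonicity statements of Lemma~\ref{growth},
$M(s)\ge(\min\{1,y/s\})^\vartheta M(y)$. This completes the proof of \eqref{two}.

\subsubsection{Sharpness}
Let $I$ be a closed interval of length $2d$ and take $\nu=\vartheta\mu_I$. Up to a
constant factor, $|\varphi|=e^{-\vartheta g_I}$. With this normalization,
\begin{equation}\label{ext}
\varphi^{\#}(s)=1\quad(0<s\le d),\qquad M(y)=e^{-\vartheta\arsinh(y/d)} .
\end{equation}
The choice $d=s$ gives equality in the upper bound. As $d\to\infty$ the quotient
$\varphi^{\#}(s)/M(y)$ tends to $1$, which is the lower bound for $y\ge s$. For
$\varphi(z)=(1-z)^{-\vartheta}$ the quotient equals $(y/s)^\vartheta$, which is the
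lower bound for $y\le s$.

If we take $I\subset[1,+\infty)$ and normalize by $\varphi(0)=1$, then $z\varphi(z)$ is
universally starlike in all these examples, by (A) and (B). \qed

\subsection{Proofs of Corollary~\ref{weak} and Theorem~\ref{range}}

\subsubsection{Proof of Corollary~\ref{weak}}
The left inequality follows from \eqref{diag}. Taking $y=s\sinh\tau$ in \eqref{two}, we
get
\[
2s\,\varphi^{\#}(s)^p\le\frac{e^{\alpha\tau}}{\sinh\tau}\,2yM(y)^p,\qquad\tau>0 .
\]
The infimum $K$ of $e^{\alpha\tau}/\sinh\tau$ is the stated constant. It is reached at
$\coth\tau=\alpha$ if $\alpha>1$, and as $\tau\to\infty$ if $\alpha=1$.

For the function in \eqref{ext} with $d=1$ we have $N_p=2/K$ and
$\|\varphi\|_{p,\infty}^p\ge2$. So $K$ is attained. Next let $\nu$ be the sum of
$p^{-1}\delta_0$ and $(\vartheta-p^{-1})\,dt/(\pi(1+t^2))$. Up to a constant factor,
$|\varphi(z)|^p=|z|^{-1}|z+i|^{1-\alpha}$, and then
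$N_p=\|\varphi\|_{p,\infty}^p=2$. \qed

\subsubsection{Proof of Theorem~\ref{range}}
By \eqref{diag}, $\varphi\in L_{p,q}$ if and only if $y^{1/p}M(y)\in L_q(dy/y)$.
By Lemma~\ref{growth}(1), this holds on $(1,\infty)$ exactly when $p\vartheta>1$, or
when $p\vartheta=1$, $q=\infty$ and \eqref{inf} holds. By Lemma~\ref{growth}(2), it
holds on $(0,1)$ exactly when $pJ<1$, or when $pJ=1$, $q=\infty$ and \eqref{loc} holds.
The statement on $\mathcal H_p(\HH)$ is the case $q=p$, by \eqref{hardy}. \qed

\subsection{Proof of Theorem~\ref{disk}}
We may assume that $f'(0)=1$. Applying the Herglotz formula to $zf'/f$, we find a
probability measure $\mu$ on $\partial\D$ such that
\begin{equation}\label{herg}
-\log|f(z)|=\int\log\frac{|\zeta-z|^2}{|z|}\,d\mu(\zeta).
\end{equation}
By monotone convergence this also holds for the radial limits on $\partial\D$.

\subsubsection{The lower bound}
Let $\rho=1$, and rotate so that $|f(r)|=M(r,f)$. For $|\zeta|=1$,
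\[
|\zeta-r|^2/r=2-2\RE\zeta+2(1-\cos s).
\]
Let $a,b>0$ with $a+b\le2s$. The open chord from $e^{-ia}$ to $e^{ib}$ contains a point
$w$ with $|1-w|\le1-\cos\frac{a+b}2\le1-\cos s$: take its real point if $a+b<\pi$, and
its midpoint otherwise. The corresponding convex combination of $|\zeta-e^{-ia}|^2$ and
$|\zeta-e^{ib}|^2$ equals $2-2\RE(\bar\zeta w)$, which is at most $|\zeta-r|^2/r$.

By \eqref{herg} and the concavity of the logarithm, one of $|f(e^{-ia})|$ and
$|f(e^{ib})|$ is at least $|f(r)|$. As in \ref{lower}, it follows that
$f^{\#}(s)\ge M(r,f)$. For the Koebe function both sides equal $1/(4\sin^2(s/2))$.

\subsubsection{Reduction to a slit mapping}
Let $E\subset\partial\D$ be a finite union of disjoint non-degenerate closed arcs of
total length $2s$, with Green function $g_E$. A multiple $f_E$ of the starlike function
generated by the equilibrium measure of $E$ satisfies $|f_E(z)|=|z|e^{-2g_E(z)}$.

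If $|f|\ge\lambda$ on $E$, then the maximum principle gives
$\int\log|\zeta-z|\,d\mu+\frac12\log\lambda\le g_E(z)$, as in \ref{upper}. This means
that $|f|\ge\lambda|f_E|$ in $\D$. Since the boundary sets $\{|f|>\lambda\}$ are open,
the approximation in \ref{upper} reduces \eqref{diskup} to
\begin{equation}\label{Gdisk}
G(y):=-\log M(e^{-y},f_E)\le2\arsinh\frac{\sinh(y/2)}{\sin(s/2)},\qquad y>0 .
\end{equation}

We have $|f_E|=1$ on $E$, and $\arg f_E$ is constant on each complementary arc. So
$f_E$ maps $\D$ onto the unit disk with finitely many radial slits. Put
$H:=f_E/(zf_E')$; then $\RE H>0$ and $H(0)=1$. The Schwarz--Christoffel formula for
$\log f_E$ shows that $H^2$ is rational, and that its only zeros are simple zeros at
the endpoints of $E$. Moreover, $H>0$ in the interior of $E$, while $H^2$ is negative
or infinite on $\partial\D\setminus E$. Let $\kappa:=\max_EH$.

By the three circles theorem $G$ is concave. Following the radius to a point where
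$H=\kappa$, we see that $0\le G(y)\le y/\kappa+o(y)$ as $y\downarrow0$. Suppose that
$G'(y)$ exists, and let $z_0$ maximize $|f_E|$ on $|z|=r:=e^{-y}$. As in \ref{slope},
the number $\eta:=H(z_0)$ is real, $G'(y)=1/\eta$ and $\eta\ge\kappa$. We claim that
\begin{equation}\label{etadisk}
\eta^2\ge1-\frac{4r}{(1+r)^2}\cos^2\frac s2
=\frac{\sinh^2(y/2)+\sin^2(s/2)}{\cosh^2(y/2)} .
\end{equation}
Integration of the resulting bound for $G'$ gives \eqref{Gdisk}.

\subsubsection{Proof of \eqref{etadisk}}
We may assume that $\eta<1$. Lift the segment from $\eta^2$ to $0$ under $H^2$, as in
\ref{lift}. We obtain a slit $\gamma$ in $\D$, joining an interior point of $E$ to
$z_0$, with $H(\gamma)\subset(0,\eta]$. In particular $0\notin\gamma$.

Let $\Phi_t:\D\setminus\gamma((0,t])\to\D$, $0\le t\le T$, be the radial L\"owner maps,
with $\Phi_t(0)=0$ and $\Phi_t'(0)=e^t$ \cite[\S4.2]{La}. A boundary point other than
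$\gamma(0)$ moves according to $\dot\theta=\cot\frac{\theta-\xi_t}2$, where
$e^{i\xi_t}$ is the image of the tip. Let $A_t\subset\partial\D$ correspond to
$E\cup\gamma([0,t])$, and let $\ell(t)<2\pi$ be its length. Then
\[
\ell'(t)=\int_{e^{i\theta}\notin A_t}\frac{d\theta}{2\sin^2\frac{\theta-\xi_t}2}
\ge\int_{\ell(t)/2}^{\pi}\frac{d\theta}{\sin^2\frac\theta2}=2\cot\frac{\ell(t)}4 ,
\]
and hence $\cos^2(\ell(T)/4)\le e^{-T}\cos^2(s/2)$.

Compose $\Phi_T^{-1}$ with the rotated Koebe function whose value at $z_0$ has modulus
$r/(1+r)^2$. The composition omits this value, so the one-quarter theorem gives
$e^{-T}\le4r/(1+r)^2$.

Finally, the harmonic measure at $1$ of the slit $(0,\eta]$ in the right half-plane is
$\frac2\pi\arcsin\eta$, as the map $\sqrt{\zeta^2-\eta^2}$ shows. Extend this harmonic
measure by $1$ to the slit and compose it with $H\circ\Phi_T^{-1}$. The result is
superharmonic and non-negative in $\D$, and it tends to $1$ in the interior of $A_T$.
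Evaluation at $0$ gives $\ell(T)/(2\pi)\le\frac2\pi\arcsin\eta$. Altogether,
\[
1-\eta^2\le\cos^2\frac{\ell(T)}4\le\frac{4r}{(1+r)^2}\cos^2\frac s2 ,
\]
which is \eqref{etadisk}.

\subsubsection{Sharpness}
For $E=\{e^{i\theta}:|\theta|\le s\}$ we have $f_E^{\#}(s)=1$ and
\[
H(z)^2=1-\frac{4z}{(1+z)^2}\cos^2\frac s2 .
\]
Thus $H$ is real in $\D$ only on $(-1,1)$, with $H<1$ on $(0,1)$ and $H>1$ on $(-1,0)$.
It follows that $M(r,f_E)=|f_E(r)|$. So \eqref{etadisk} and \eqref{Gdisk} are
equalities. \qed

\subsection{Proof of Theorem~\ref{domains}}

\subsubsection{Necessity}
The functions $z$ and $L(z)$ arise from \eqref{us} with $\mu=\delta_0$ and
$\mu=\delta_1$.

\subsubsection{Sufficiency}
Let $\Psi$ be given by \eqref{us} and put $h:=z\Psi'/\Psi=\int(1-tz)^{-1}d\mu(t)$.
For $z\in\HH$ the integrand lies in the convex sector bounded by the rays through $1$
and $1/(1-z)$. Hence
\begin{equation}\label{sector}
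h(z)\ne0,\qquad0\le\arg h(z)\le\arg\frac1{1-z}<\pi .
\end{equation}
Also $h>0$ on $(-\infty,1)$. So the equation $\dot z=-z/h(z)$ has a holomorphic
right-hand side in $\Lambda$, and non-real solutions stay non-real. Along a solution
with $z(0)=z_0$ we have $\Psi(z(\tau))=e^{-\tau}\Psi(z_0)$.

Let $z_0\in\Omega\cap\HH$. By \eqref{sector},
\[
\frac d{d\tau}\arg z=-\IM\frac1{h(z)}\ge0,\qquad
\frac d{d\tau}\arg L(z)=-\IM\frac1{(1-z)h(z)}\le0 .
\]
So the solution remains in
\[
K:=\{0\}\cup\{z\in\HH\mid\arg z\ge\arg z_0,\ \arg L(z)\le\arg L(z_0)\}.
\]
The level curves of $\arg L$ are circular arcs from $0$ to $1$. Thus $K$ is the closed
circular segment bounded by the chord $[0,z_0]$ and the arc $L^{-1}([0,L(z_0)])$. This
arc lies in $\Omega$ because $L(\Omega)$ is starlike. The set $K$ is the union of the
segments joining $0$ to the points of the arc, so $K\subset\Omega$ because $\Omega$ is
starlike. The lower half-plane is symmetric, and for real $z_0$ we can take
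$K=[0,z_0]$.

In each case the solution stays in a compact subset of $\Omega$ and therefore exists
for all $\tau\ge0$. Hence $\Psi(\Omega)$ is starlike. Since $\Psi$ vanishes only at the
origin, $z(\tau)\to0$. If $\Psi(z_1)=\Psi(z_2)$, then the solutions starting at $z_1$
and $z_2$ coincide for large $\tau$, because $\Psi$ is one-to-one near $0$. Uniqueness
of solutions gives $z_1=z_2$. \qed

\subsection{Proof of Theorem~\ref{convex}}

\subsubsection{The criterion}
Let $w:=1/v$ on $I$. If $w$ tended to $0$ at a finite endpoint $a$, convexity would
give $w(t)\le C|t-a|$ near $a$, contrary to the integrability assumption. At an
infinite end of $I$, the same assumption forces $w$ to be unbounded, and so to grow at
least linearly. Thus $v(t)\le C/(1+|t|)$ and $v\in L_2(\R)$. By (B) and (C), it
suffices to verify \eqref{det}.

If $x_1$ lies strictly to the left of $\bar I$, then $v(x_1)=0<\widetilde v(x_1)$. If
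$x_2$ lies strictly to the right of $\bar I$, then $v(x_2)=0>\widetilde v(x_2)$. In both
cases \eqref{det} holds.

Let now $x_1<x_2$ belong to $I$, where $v$ is locally Lipschitz. Let $l$ be the affine
function that agrees with $w$ at $x_1$ and $x_2$. We have
\[
\frac{w(x_1)}{t-x_1}-\frac{w(x_2)}{t-x_2}=-\frac{(x_2-x_1)\,l(t)}{(t-x_1)(t-x_2)},
\qquad P\!\int_\R\frac{dt}{(t-x_1)(t-x_2)}=0 .
\]
Therefore
\[
\frac{\widetilde v(x_1)}{v(x_1)}-\frac{\widetilde v(x_2)}{v(x_2)}
=\frac{x_2-x_1}\pi\int_\R\frac{1-v(t)\,l(t)}{(t-x_1)(t-x_2)}\,dt .
\]
By convexity, $vl\ge1$ on $[x_1,x_2]$ and $vl\le1$ elsewhere. So the integrand is
non-negative, and \eqref{det} follows.

\subsubsection{Sharpness}
Let $k>1$, $\theta:=1/k$ and $b:=1/(1-\theta)$. Take $I=(-b,+\infty)$ and
$v(t):=(\max\{1,t\})^{-\theta}$ on $I$. Then $v^{-k}$ is convex on $I$, and
$v\in L_p(\R)$ for $p>k$. The difference $v(t)-t^{-\theta}\chi_{(0,\infty)}(t)$ has
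compact support and integral $1$. Since
$\int_0^\infty t^{-\theta}(t-z)^{-1}dt=\pi(-z)^{-\theta}/\sin\pi\theta$, we obtain
\[
\frac{\widetilde v(x)}{v(x)}=\cot\pi\theta-\frac{1+o(1)}{\pi\,x^{1-\theta}},
\qquad x\to+\infty .
\]
This function is continuous for $x>1$ and approaches its limit from below, so it is not
non-increasing. Hence \eqref{det} fails and $\varphi_v\notin\PL$. A translate of $v$
supported in $(1,+\infty)$ disproves the second assertion as well, by (B). \qed

\end{document}
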